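\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sixj}{\left\{\begin{matrix}a_r&b_r&e_r\\ d_r&c_r&f_r\end{matrix}\right\}_{q=\xi_r^2}^{RW}}
\allowdisplaybreaks

\begin{document}
\title{An elementary proof of the asymptotics of quantum $6j$ symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Murakami expressed the asymptotics of the quantum $6j$ symbols of a hyperbolic tetrahedron with an ideal or ultra-ideal vertex by its volume and its Gram determinant. We give a short proof based on Stirling's formula, Schl\"afli's formula and one computation with vectors in the plane. The proof also corrects the leading constant, by a power of $2$, when some vertex is not ultra-ideal.
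\end{abstract}

\maketitle

\section{Introduction}

The quantum $6j$ symbols of A. Kirillov and N. Reshetikhin \cite{KR} are the weights of tetrahedra in the Turaev--Viro invariant \cite{TV}. For large spins they see the geometry of a tetrahedron. This geometry is Euclidean for the classical symbols, by a theorem of J. Roberts \cite{R}, and spherical at the usual root of unity, by a theorem of Y. Taylor and C. Woodward \cite{TW}. Following work of F. Costantino \cite{C}, Q. Chen and J. Murakami \cite{CM} showed that it is hyperbolic at the square of that root. This paper gives a simpler proof of their two theorems.

Throughout, $r\geq3$ is odd and $\xi_r=\exp(2\pi i/r)$. Let $T$ be a hyperbolic tetrahedron with edges $a,\dots,f$ and dihedral angles $\theta_a,\dots,\theta_f$, labeled so that the triplets of edges at its vertices are $(a,b,e)$, $(a,c,f)$, $(b,d,f)$ and $(c,d,e)$. A vertex is \emph{usual}, \emph{ideal} or \emph{ultra-ideal} according as the sum of its three angles is greater than, equal to or less than $\pi$. The volume $\Vol(T)$ is measured after truncating the ultra-ideal vertices. The Gram matrix of $T$ is
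\[
G=\begin{pmatrix}
1&-\cos\theta_a&-\cos\theta_b&-\cos\theta_f\\
-\cos\theta_a&1&-\cos\theta_e&-\cos\theta_c\\
-\cos\theta_b&-\cos\theta_e&1&-\cos\theta_d\\
-\cos\theta_f&-\cos\theta_c&-\cos\theta_d&1
\end{pmatrix}.
\]
Half integers attached to the edges are \emph{admissible} if the three at each vertex satisfy the triangle inequalities and have an integer sum.

\begin{theorem}\label{th:vol}
Suppose that $T$ has an ideal or ultra-ideal vertex. Let $a_r,\dots,f_r$ be admissible half integers such that
\[
\lim_{r\to\infty}\frac{a_r}{r}=\frac14-\frac{\theta_a}{4\pi},\quad\dots,\quad
\lim_{r\to\infty}\frac{f_r}{r}=\frac14-\frac{\theta_f}{4\pi}.
\]
Then
\[
\lim_{r\to\infty}\frac{2\pi}{r}\log\left|\sixj\right|=\Vol(T).
\]
\end{theorem}

When the spins match the angles exactly, the next term is also determined.

\begin{theorem}\label{th:gram}
Suppose that $T$ has an ideal or ultra-ideal vertex, and let $n_{\rm us}$ and $n_{\rm id}$ be the numbers of its usual and ideal vertices. Suppose that $\eta_a=\frac{\pi-\theta_a}{2\pi},\dots,\eta_f=\frac{\pi-\theta_f}{2\pi}$ are quotients of odd integers. Let $r$ run over the odd common multiples of their denominators, and put $a_r=\frac{r\eta_a-1}{2},\dots,f_r=\frac{r\eta_f-1}{2}$. Then
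\[
\left|\sixj\right|\ \underset{r\to\infty}{\sim}\
2^{\frac{n_{\rm us}}{2}+\frac{n_{\rm id}}{4}}\,
\frac{\sqrt2\,\pi}{r^{3/2}\sqrt[4]{-\det G}}\;e^{\frac{r}{2\pi}\Vol(T)}.
\]
\end{theorem}

\begin{remark}
Theorem \ref{th:vol} is \cite[Theorem 1]{CM} without the hypothesis $a_r+b_r+e_r\geq\frac{r-3}{2}$. Theorem \ref{th:gram} has the hypotheses of \cite[Theorem 2]{CM}, but the formula stated there (we refer to the arXiv version) lacks the factor $2^{n_{\rm us}/2+n_{\rm id}/4}$. That formula is therefore correct only when all four vertices are ultra-ideal. The reason is that \cite{CM} uses, at every vertex, an expansion of the coefficient $\Delta$ below which holds at ultra-ideal vertices. For example, the regular ideal tetrahedron has $\eta_a=\dots=\eta_f=\frac13$, and the missing factor is $2$.
\end{remark}

Section 2 recalls the quantum $6j$ symbol and the earlier proofs, and gives a Stirling formula for quantum factorials. Theorem \ref{th:vol} is proved in Section 3, and Theorem \ref{th:gram} in Section 4. The Appendix recalls why the volume is continuous.

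\section{Quantum $6j$ symbols}

Put $h=2\pi/r$. At $q=\xi_r^2$ the quantum integers are $[n]=\sin nh/\sin h$, and $[n]!=[1]\cdots[n]$. The Racah--Wigner symbol of admissible $a,\dots,f$ is given by
\begin{multline}\label{eq:sixj}
\left\{\begin{matrix}a&b&e\\ d&c&f\end{matrix}\right\}_q^{RW}
=\Delta(a,b,e)\,\Delta(a,c,f)\,\Delta(b,d,f)\,\Delta(c,d,e)\\
\times\sum_{z=\max S_j}^{\min T_k}
\frac{(-1)^z\,[z+1]!}{\prod_{j=1}^4[z-S_j]!\,\prod_{k=1}^3[T_k-z]!},
\end{multline}
where
\begin{gather*}
S_1=a+b+e,\quad S_2=a+c+f,\quad S_3=b+d+f,\quad S_4=c+d+e,\\
T_1=a+b+c+d,\quad T_2=a+d+e+f,\quad T_3=b+c+e+f,\\
\Delta(u,v,w)=\left(\frac{[u+v-w]!\,[v+w-u]!\,[w+u-v]!}{[u+v+w+1]!}\right)^{1/2}.
\end{gather*}

We keep the observation of \cite{C,CM} that the large terms of \eqref{eq:sixj} do not cancel, so that the growth rate is the maximum of a function of one variable; see also \cite{BDKY,BY}. In \cite{CM} this maximum is identified by quoting the volume formula of Murakami--Yano \cite{MY} and Ushijima \cite{U}. The second term is obtained there from the quantum dilogarithm, Poisson summation, contour estimates for the Fourier coefficients, and a discriminant identity left to direct computation. Much finer expansions have recently been used to study the reflection symmetry of the symbols \cite{S,MWYY}.

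None of these tools is needed here. The analysis reduces to Lemma \ref{lem:stirling} and a Riemann sum. The algebra reduces to Lemma \ref{lem:plane}, the main new step, which yields the Gram determinant and the edge lengths at once. The volume then follows from Schl\"afli's formula, an approach due to Ushijima \cite{U}.

Let $\Lambda(u)=-\int_0^u\log|2\sin v|\,dv$ be the Lobachevsky function. It is continuous, odd and $\pi$-periodic, and so vanishes on $\frac\pi2\mathbf Z$. Put $\{n\}!=\prod_{k=1}^n|2\sin kh|$, and let
\[
\kappa(u)=1,\ \sqrt2,\ 2\qquad\text{for}\qquad u<\pi,\ \ u=\pi,\ \ u>\pi
\]
respectively.

\begin{lemma}\label{lem:stirling}
For $0\leq n\leq r-1$ and $u_n=h(n+\frac12)$,
\[
\{n\}!=\kappa(u_n)\sqrt{r/2}\;\exp\bigl(-\Lambda(u_n)/h+\varepsilon_n\bigr),
\]
where $\varepsilon_n=0$ if $u_n=\pi$, and otherwise $\varepsilon_n=O(h/|\sin u_n|)$ with an absolute constant. In particular, $\varepsilon_n$ is bounded.
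\end{lemma}

\begin{proof}
Since $r$ is odd, $\{n\}!\,\{r-1-n\}!=\prod_{k=1}^{r-1}|1-\xi_r^{2k}|=r$. Hence $\varepsilon_{r-1-n}=-\varepsilon_n$. This settles the case $u_n=\pi$ and lets us assume $u_n\leq\pi-h$.

Write $\log(2\sin u)=\log 2u+\phi(u)$. Stirling's formula gives
\[
\sum_{k=1}^n\log 2kh=\log\bigl((2h)^n\,n!\bigr)
=\frac12\log\frac r2+\frac1h\int_0^{u_n}\log 2u\,du+O\Bigl(\frac h{u_n}\Bigr).
\]
The function $\phi$ is smooth on $[0,\pi)$, with $\phi(0)=0$ and $\phi''(u)=O((\pi-u)^{-2})$. By the midpoint rule,
\[
\sum_{k=1}^n\phi(kh)-\frac1h\int_0^{u_n}\phi(u)\,du
=O\Bigl(h+\sum_{k=1}^n\frac{h^2}{(\pi-u_k)^2}\Bigr)=O\Bigl(\frac h{\pi-u_n}\Bigr).
\]
Adding the two estimates proves the lemma.
\end{proof}

\section{Relation to the hyperbolic volume}

We first recall some standard facts about tetrahedra, for which see \cite[\S\S3--5]{U}. In the projective model, $T$ is spanned by four independent vectors of $\mathbf R^{3,1}$ whose pairwise Lorentz products are negative, and each edge meets the unit ball. We also allow an edge tangent to the ball at an interior point of the edge; its angle is $0$. Let $G_{ij}$ be the cofactors of $G$. Six numbers in $[0,\pi)$ are the angles of a tetrahedron exactly when $G$ has signature $(3,1)$ and $G_{ij}>0$ for $i\neq j$. Note that these are open conditions.

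If all angles are positive and no vertex is ideal, the truncated tetrahedron is compact. The cosine law for the length $\ell_a$ of its edge $a$, and Schl\"afli's formula \cite{Mi}, then read
\begin{equation}\label{eq:schlafli}
e^{\ell_a}=\frac{G_{34}+\sqrt{G_{34}^2-G_{33}G_{44}}}{\sqrt{|G_{33}G_{44}|}},
\qquad
\frac{\partial\Vol(T)}{\partial\theta_a}=-\frac{\ell_a}{2}.
\end{equation}
On the set of all tetrahedra, the volume is a continuous function of the angles (see the Appendix).

From now on $T$ has an ideal or ultra-ideal vertex. Put $A=\frac{\pi-\theta_a}{2},\dots,F=\frac{\pi-\theta_f}{2}$, which lie in $(0,\frac\pi2]$. Define $\sigma_1,\dots,\sigma_4$ and $\tau_1,\tau_2,\tau_3$ from $A,\dots,F$ by the formulas for $S_j$ and $T_k$, and let $\tau_4=2\pi$. The $j$-th vertex is usual, ideal or ultra-ideal according as $\sigma_j<\pi$, $\sigma_j=\pi$ or $\sigma_j>\pi$. Thus $\max\sigma_j\geq\pi$.

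For $k\leq3$, the differences $\tau_k-\sigma_j$ are $A+B-E=\frac12(\pi-\theta_a-\theta_b+\theta_e)$ and its eleven analogues. The three angles at a vertex are those of a spherical, Euclidean or hyperbolic triangle, so
\begin{equation}\label{eq:range}
0<\tau_k-\sigma_j<\pi\qquad(1\leq j\leq4,\ 1\leq k\leq3).
\end{equation}
Hence $I=[\max\sigma_j,\min\tau_k]$ is a subinterval of $[\pi,2\pi]$ of positive length. Applying Lemma \ref{lem:stirling} to \eqref{eq:sixj} leads to the function
\begin{multline*}
W(x)=\sum_{j=1}^4\Lambda(x-\sigma_j)+\sum_{k=1}^4\Lambda(\tau_k-x)\\
+\delta(A,B,E)+\delta(A,C,F)+\delta(B,D,F)+\delta(C,D,E),
\end{multline*}
where
\[
2\,\delta(u,v,w)=\Lambda(u+v+w)-\Lambda(u+v-w)-\Lambda(v+w-u)-\Lambda(w+u-v).
\]
Both $I$ and $W$ are independent of the labeling of $T$. Put
\[
p_j=\sin(x-\sigma_j),\quad q_k=\sin(\tau_k-x),\quad P=p_1p_2p_3p_4,\quad Q=q_1q_2q_3q_4 .
\]
In the interior of $I$ all $p_j$ and $q_k$ are positive, and $W'=\log(Q/P)$.

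We do not solve the equation $P=Q$ for $x$. We solve it for the ratio $p_1p_2/(q_1q_2)$. Let
\begin{gather*}
g(u)=2\sin(A+u)\sin(A-u)=2(\sin^2A-\sin^2u),\\
\lambda=g(B-E)\,g(F-C),\qquad \nu=g(B+E)\,g(C+F).
\end{gather*}
By \eqref{eq:range}, $\lambda>0$.

\begin{lemma}\label{lem:plane}
Suppose that $\theta_a>0$. Then
\begin{equation}\label{eq:disc}
\lambda\nu=G_{33}G_{44}=G_{34}^2+\sin^2\theta_a\,\det G .
\end{equation}
If real numbers $x$ and $t$ satisfy $p_1p_2=t\,q_1q_2$ and $q_3q_4=t\,p_3p_4$, then
\begin{equation}\label{eq:quad}
\lambda t^2-2G_{34}\,t+\nu=0,\qquad
2\sin\theta_a\,(P-Q)'(x)=\lambda t-G_{34}.
\end{equation}
\end{lemma}

\begin{proof}
Write $s=\sin\theta_a=\sin2A$. We regard $\mathbf C$ as a Euclidean plane with inner product $X\cdot Y=\re(X\overline Y)$, and put
\[
\omega(u,v)=\frac{\cos u\cos v}{\cos A}+i\,\frac{\sin u\sin v}{\sin A}.
\]
Three properties are read off from this definition:
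\begin{enumerate}
\item[(i)] $\omega(u,v)\cdot e^{\mp iA}=\cos(u\pm v)$;
\item[(ii)] $\omega(u_1,u_2)\cdot\omega(u_3,u_4)$ is symmetric in $u_1,u_2,u_3,u_4$;
\item[(iii)] $s^2\,(|\omega(u,v)|^2-1)=g(u)\,g(v)$.
\end{enumerate}
We pair the numbers $B+E$, $B-E$, $C+F$, $F-C$ in two ways:
\begin{align*}
\alpha_0&=\omega(B+E,\,B-E),&\beta_0&=\omega(C+F,\,F-C),\\
\alpha&=\omega(B+E,\,C+F),&\beta&=\omega(B-E,\,F-C).
\end{align*}

The first pairing describes $G$. Since $-\cos\theta_a=\cos2A$, and so on, (i) shows that the first two rows of $G$ consist of the inner products of $e^{-iA}$ and $e^{iA}$ with $e^{-iA},e^{iA},\alpha_0,\beta_0$. So the upper left $2\times2$ block of $G$ has determinant $s^2$ and Schur complement
\[
\begin{pmatrix}1-|\alpha_0|^2&\cos2D-\alpha_0\cdot\beta_0\\ \cos2D-\alpha_0\cdot\beta_0&1-|\beta_0|^2\end{pmatrix}
=\frac1{s^2}\begin{pmatrix}G_{44}&-G_{34}\\-G_{34}&G_{33}\end{pmatrix}.
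\]
Its diagonal entries and (iii) give the first equality of \eqref{eq:disc}, and its determinant gives the second. By (ii) and (iii) we also have
\begin{equation}\label{eq:coeff}
\lambda=s^2(|\beta|^2-1),\qquad G_{34}=s^2(\alpha\cdot\beta-\cos2D),\qquad \nu=s^2(|\alpha|^2-1).
\end{equation}

The second pairing describes $P-Q$. Let
\[
y=2x-A-\tau_3,\qquad X=\alpha-e^{iy},\qquad Y=\beta-e^{i(y-2D)}.
\]
By (i) and the formula $2\sin u\sin v=\cos(u-v)-\cos(u+v)$,
\[
X\cdot e^{iA}=2p_1p_2,\quad X\cdot e^{-iA}=2q_3q_4,\quad
Y\cdot e^{iA}=2q_1q_2,\quad Y\cdot e^{-iA}=2p_3p_4 .
\]
Therefore $4(P-Q)=s\im(X\overline Y)$ for all $x$. The hypothesis on $x$ and $t$ says that $X=tY$, that is,
\[
Z:=\alpha-t\beta=e^{iy}-t\,e^{i(y-2D)}.
\]
Taking squared lengths gives $|\alpha-t\beta|^2=1-2t\cos2D+t^2$, which by \eqref{eq:coeff} is the first equation of \eqref{eq:quad}. Next, $X'-tY'=-2iZ$, so
\[
4(P-Q)'(x)=s\im\bigl((X'-tY')\overline Y\bigr)=-2s\,Z\cdot Y .
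\]
Using both expressions for $Z$, we find
\[
Z\cdot Y=(\alpha-t\beta)\cdot\beta-(\cos2D-t)=(G_{34}-\lambda t)/s^2 .
\]
This proves the second equation.
\end{proof}

\begin{remark}
Property (ii) is a trigonometric form of the identity behind Ivory's lemma on confocal conics. A. Akopyan and I. Izmestiev \cite{AI} used confocal conics to prove the Regge symmetry of tetrahedra.
\end{remark}

\begin{lemma}\label{lem:max}
In the interior of $I$ we have $W''<0$, and $W|_I$ takes its maximum at an interior point $x_0$. If $\theta_a>0$ and $t_0$ is the value of $p_1p_2/(q_1q_2)$ at $x_0$, then
\begin{equation}\label{eq:crit}
\lambda t_0=G_{34}+\sqrt{G_{34}^2-G_{33}G_{44}},\qquad
P(x_0)\,|W''(x_0)|=\tfrac12\sqrt{-\det G}.
\end{equation}
\end{lemma}

\begin{proof}
For the first assertion, label $T$ so that $\sigma_1=\max\sigma_j$. Then $0<\tau_4-\sigma_1\leq\pi$, and with \eqref{eq:range} we get
\[
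-W''=\sum_{j=1}^4\bigl(\cot(x-\sigma_j)+\cot(\tau_{5-j}-x)\bigr)
=\sum_{j=1}^4\frac{\sin(\tau_{5-j}-\sigma_j)}{p_j\,q_{5-j}}>0 .
\]
At the right end of $I$ we have $P>0=Q$. Just to the right of $\sigma_1$ we have $P<Q$. Indeed, if $\sigma_1>\pi$, then $P(\sigma_1)=0<Q(\sigma_1)$. If $\sigma_1=\pi$, then $\theta_a>0$, and $p_1=q_4=0$ at $x=\pi$. So $P-Q$ vanishes there, and Lemma \ref{lem:plane} with $t=0$ gives $2\sin\theta_a\,(P-Q)'(\pi)=-G_{34}<0$. It follows that $W'=\log(Q/P)$ has an interior zero $x_0$.

Now take any labeling with $\theta_a>0$. Since $P(x_0)=Q(x_0)$, Lemma \ref{lem:plane} applies to $x_0$ and $t_0$. It gives
\begin{gather*}
(\lambda t_0-G_{34})^2=G_{34}^2-G_{33}G_{44}=-\sin^2\theta_a\,\det G,\\
\lambda t_0-G_{34}=-2\sin\theta_a\,P(x_0)\,W''(x_0)>0 .
\end{gather*}
These two lines imply \eqref{eq:crit}.
\end{proof}

The next lemma is a form of the volume formula of \cite{MY,U}. It now has a short proof.

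\begin{lemma}\label{lem:vol}
$W(x_0)=\Vol(T)$.
\end{lemma}

\begin{proof}
The function $V=\max_IW$ is continuous on the set of all $(A,\dots,F)$ for which $I$ is not empty. By continuity we may perturb $T$ so that its angles are positive and it has an ultra-ideal vertex.

Near any such tetrahedron without ideal vertices, $x_0$ depends smoothly on the angles, because $W''(x_0)\neq0$. Since $W'(x_0)=0$,
\[
\frac{\partial V}{\partial A}=\frac{\partial W}{\partial A}(x_0)
=\log t_0+\frac12\log\frac{\lambda}{|\nu|}
=\log\frac{\lambda t_0}{\sqrt{|G_{33}G_{44}|}}
=\ell_a=\frac{\partial\Vol}{\partial A}
\]
by \eqref{eq:disc}, \eqref{eq:crit} and \eqref{eq:schlafli}. The same holds for the other edges, so $V-\Vol$ is locally constant there.

To find the constant, we shrink $T$ to a point. Use the projective model with coordinates $(y_1,y_2,y_3)$, and put an ultra-ideal vertex at infinity in the direction $(0,0,-1)$. Its truncating plane is $y_3=0$. The other three vertices lie above the open unit disk of this plane, and after a rotation their first coordinates are distinct. For $0<\rho\leq1$, let $T^{\rho}$ be the image of $T$ under
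\[
(y_1,y_2,y_3)\longmapsto(\rho y_1,\ \rho^2y_2,\ \rho^3y_3).
\]
This map sends the ball into itself, so the edges of $T^\rho$ meet the ball. The three vertices stay above the plane $y_3=0$. If $y$ and $y'$ are two of them, their Lorentz product becomes $-1+\sum_{l=1}^3\rho^{2l}y_ly'_l$. It is negative, being a convex combination of the negative numbers $-1+\sum_{l\leq k}y_ly'_l$, $0\leq k\leq3$. Hence $T^\rho$ is a hyperbolic tetrahedron with positive angles and an ultra-ideal vertex. Each vertex is ideal for at most one $\rho$, so the continuous function $V-\Vol$ is constant along this path.

Let $\rho\to0$. The truncated tetrahedron shrinks to the origin, so $\Vol(T^\rho)\to0$. Its three vertical faces tend to the plane $y_2=0$, and its top face tends to $y_3=0$. Thus the angles at the vertical edges tend to $\pi,0,0$ in some order, and the others tend to $\frac\pi2$. With a suitable labeling, the limit has $A=0$, $B=E=\frac\pi2$ and $C=D=F=\frac\pi4$. There $I=\{\pi\}$, and every argument of $\Lambda$ in $W(\pi)$ lies in $\frac\pi2\mathbf Z$. So $V\to0$ as well, and the constant is $0$.
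\end{proof}

\begin{proof}[Proof of Theorem \ref{th:vol}]
Let $R_r(z)$ be the $z$-th term of \eqref{eq:sixj} for $a_r,\dots,f_r$, including the four factors $\Delta$, and put $x_z=h(z+\frac32)$. Since $ha_r\to A,\dots,hf_r\to F$, the least and greatest $x_z$ tend to the ends of $I$.

For large $r$ we have $S_j+1<r$, and $T_k-S_j<r/2$ by \eqref{eq:range}. So the factors $\Delta$ are finite and nonzero, and all $[z-S_j]!$ and $[T_k-z]!$ are positive. Terms with $z\geq r-1$ vanish, and we discard them. Since $\sum S_j=\sum T_k$, the number $|R_r(z)|$ is obtained by dropping the sign, replacing each $[n]!$ by $\{n\}!$, and multiplying by $2\sin h$. Lemma \ref{lem:stirling} and the uniform continuity of $\Lambda$ therefore give
\begin{equation}\label{eq:rough}
h\log|R_r(z)|=W(x_z)+o(1)\qquad\text{uniformly in }z .
\end{equation}

Fix a compact interval $J$ in the interior of $I$, with $x_0$ in its interior. As $J\subset(\pi,2\pi)$, we have $[z+2]<0$ for $x_z\in J$ and large $r$. So the terms with $x_z\in J$ are positive multiples of one another. There are at most $r$ terms in all. By \eqref{eq:rough} and Lemmas \ref{lem:max} and \ref{lem:vol}, there is $\gamma>0$ such that
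\begin{equation}\label{eq:local}
\left|\sixj\right|=\sum_{x_z\in J}|R_r(z)|+O\bigl(e^{(\Vol(T)-\gamma)/h}\bigr).
\end{equation}
The largest term of this sum is $e^{(\Vol(T)+o(1))/h}$, and the sum is at most $r$ times as large. The theorem follows.
\end{proof}

\section{Relation to the Gram matrix}

It remains to evaluate the sum in \eqref{eq:local} more precisely.

\begin{proof}[Proof of Theorem \ref{th:gram}]
Now $h(a_r+\frac12)=A,\dots,h(f_r+\frac12)=F$ exactly. The spins are integers, and they are admissible by \eqref{eq:range}. Also $\theta_a>0$, since $\eta_a\neq\frac12$.

We apply Lemma \ref{lem:stirling} to each factorial. For those in $\Delta(a_r,b_r,e_r)$, the numbers $u_n$ are $A+B-E$, $B+E-A$, $E+A-B$ and $\sigma_1$. They do not depend on $r$, so
\[
|\Delta(a_r,b_r,e_r)|=\sqrt{\frac{r}{2\kappa(\sigma_1)}}\;e^{\delta(A,B,E)/h}\,\bigl(1+O(h)\bigr),
\]
and likewise at the other vertices. For $[z+1]!$, $[T_k-z]!$ and $[z-S_j]!$, the numbers $u_n$ are $x_z$, $\tau_k-x_z$ and $x_z-\sigma_j+\frac h2$. When $x_z\in J$, the first stays in a compact subset of $(\pi,2\pi)$, and the others stay in a compact subset of $(0,\pi)$. Moreover,
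\[
\tfrac1h\Lambda\bigl(x-\sigma_j+\tfrac h2\bigr)=\tfrac1h\Lambda(x-\sigma_j)-\tfrac12\log 2p_j+O(h)\qquad(x\in J).
\]
Put $K=\prod_j\kappa(\sigma_j)=2^{4-n_{\rm us}-n_{\rm id}/2}$. Then, uniformly for $x_z\in J$,
\[
|R_r(z)|\sim 2\sin h\cdot\frac{(r/2)^2}{\sqrt K}\cdot\frac{2}{(r/2)^3}\cdot\frac{e^{W(x_z)/h}}{4\sqrt{P(x_z)}}
\sim\frac{4\pi}{r^2\sqrt K}\,\frac{e^{W(x_z)/h}}{\sqrt{P(x_z)}} .
\]

The points $(x_z-x_0)/\sqrt h$ have spacing $\sqrt h$. On $J$ we have $W(x)-W(x_0)\leq-\gamma'(x-x_0)^2$ for some $\gamma'>0$, because $W''<0$. Taylor's formula and dominated convergence thus give
\[
\sqrt h\sum_{x_z\in J}\frac{e^{(W(x_z)-W(x_0))/h}}{\sqrt{P(x_z)}}
\longrightarrow\int_{-\infty}^\infty\frac{e^{W''(x_0)v^2/2}}{\sqrt{P(x_0)}}\,dv
=\sqrt{\frac{2\pi}{P(x_0)\,|W''(x_0)|}} .
\]
By \eqref{eq:crit}, the limit equals $2\sqrt\pi/\sqrt[4]{-\det G}$. Since $W(x_0)=\Vol(T)$ and $h=2\pi/r$, formula \eqref{eq:local} becomes
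\[
\left|\sixj\right|\sim\frac4{\sqrt K}\cdot\frac{\sqrt2\,\pi}{r^{3/2}\sqrt[4]{-\det G}}\;e^{\frac r{2\pi}\Vol(T)} .
\]
Finally, $4/\sqrt K=2^{n_{\rm us}/2+n_{\rm id}/4}$.
\end{proof}

\section*{Appendix. Continuity of the volume}

This fact is well known. We include an argument that covers ideal vertices and zero angles.

Let the angles of tetrahedra $T^{(n)}$ tend to those of a tetrahedron $T$. As $G$ is nondegenerate, we can place the $T^{(n)}$ so that their face normals converge. The faces of the truncated tetrahedra then converge on compact subsets of hyperbolic space.

Their areas also converge. By the Gauss--Bonnet formula, the truncating triangle at a vertex with dihedral angles $\theta,\theta',\theta''$ has area $\pi-\theta-\theta'-\theta''$, which tends to $0$ if the vertex becomes ideal. Any other face has area $\pi$ minus the sum of its angles at usual vertices. Such an angle has cosine $(\cos\theta+\cos\theta'\cos\theta'')/(\sin\theta'\sin\theta'')$, so it varies continuously and tends to $0$ if the vertex becomes ideal. Consequently, the area of the faces outside a large ball is uniformly small.

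In the upper half-space model with height $w$, the vector field $-w\,\partial/\partial w$ has length $1$ and divergence $2$. Twice the volume is therefore the flux of this field through the faces, since small horospherical caps at ideal points contribute arbitrarily little. The flux inside a large ball converges, and the flux outside it is bounded by the area. Hence $\Vol(T^{(n)})\to\Vol(T)$.

\end{document}
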